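\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true]{hyperref}
\usepackage[a4paper,vmargin=3cm,inner=2.8cm,outer=2.8cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\bP}{\mathbf P}
\newcommand{\bE}{\mathbf E}
\newcommand{\bd}{\mathbf d}
\newcommand{\bu}{\mathbf u}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cV}{\mathcal V}
\newcommand{\com}{\mathsf c}
\newcommand{\ind}{\mathbf 1}
\newcommand{\tmix}{t_{\textsc{mix}}}
\newcommand{\tv}{{\textsc{tv}}}
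\newcommand{\nbrw}{{\textsc{nbrw}}}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[The mixing profile of random graphs with communities]{The mixing profile of the non-backtracking walk\\ on random graphs with communities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the non-backtracking random walk on a configuration model with $N$ half-edges, in which the number of edges between any two communities is prescribed. We show that its worst-case distance to equilibrium is given, at all times and up to a small time shift, by an explicit functional of a Markov chain on the communities. We only assume that degrees are at least $3$ and that every community has at least $N^{0.999}$ half-edges. The maximum degree and the connections between communities are arbitrary. For communities of linear size the shift is $O(\log\log N)$, which is optimal. As consequences, we prove two conjectures of Ben-Hamou on the Gaussian cutoff profile, we find the limit profile at and below her threshold for cutoff, and we extend the one-community theorem of Ben-Hamou and Salez to power-law degrees.
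\end{abstract}

\maketitle

\section{Introduction}

\subsection{Setting.}

A finite vertex set $V$ is split into \emph{communities} $V_1,\dots,V_m$, and each vertex $v$ carries $\bd(v)$ \emph{half-edges}. We write $\cH_a$ for the set of half-edges of $V_a$, $\cH$ for the set of all half-edges, and $\com(x)$ for the index of the community of $x\in\cH$. Put $N_a=|\cH_a|$, $N=|\cH|$ and $\pi_a=N_a/N$. Fix a symmetric $m\times m$ matrix $E$ of non-negative integers, with even diagonal and row sums $N_1,\dots,N_m$. The random multigraph $G$ is given by a pairing $\eta$ of $\cH$, chosen uniformly among those for which
\[
\#\{x\in\cH_a:\eta(x)\in\cH_b\}=E(a,b)\qquad\text{for all }a,b.
\]
For $m=1$ this is the configuration model. For $m=2$ it is the model of Ben-Hamou~\cite{BH}, whose parameters are $p=E(1,2)$ and $\alpha=p/N_1+p/N_2$.

Distinct half-edges of one vertex are \emph{neighbors}, and $\deg(x)$ is the number of neighbors of $x$. The non-backtracking random walk (\nbrw) $(X_t)$ jumps from $x\in\cH$ to a uniform neighbor of $\eta(x)$. Its transition matrix $P$ satisfies $P(x,y)=P(\eta(y),\eta(x))$ and preserves the uniform law $\bu$ on $\cH$. We study
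\[
\cD(t)=\max_{x\in\cH}\|P^t(x,\cdot)-\bu\|_\tv\qquad\text{and}\qquad \tmix(\varepsilon)=\inf\{t\ge0:\cD(t)<\varepsilon\}.
\]
All parameters may vary as $N\to\infty$. Our standing assumption is that
\begin{equation}\label{eq:standing}
\min_{v\in V}\bd(v)\ge3\qquad\text{and}\qquad \min_a N_a\ge \frac NM\quad\text{for some }\ 2\le M\le N^{1/1000}.
\end{equation}
In particular $m\le M$.

\subsection{Results.}

The stochastic matrix $Q(a,b)=E(a,b)/N_a$ is reversible with respect to $\pi$. Under $\bP_a$, let $(\xi_t)_{t\ge0}$ be the Markov chain with matrix $Q$ started at $a$. Given $\xi$, draw independent half-edges $X_i^\star$, with $X_i^\star$ distributed according to the uniform law $\bu_{\xi_i}$ on $\cH_{\xi_i}$, and let $S_t=\sum_{i=1}^t\log\deg(X_i^\star)$. Define
\begin{equation}\label{eq:Dstar}
\cD^\star(t)=\max_{a}\ \sum_{b=1}^m\Big(\pi_b-\bP_a\big(\xi_t=b,\ S_t>\log N\big)\Big)_+ ,
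\end{equation}
and $\cD^\star(t)=1$ for $t<0$. This function is deterministic and non-increasing.

\begin{theorem}\label{thm:profile}
There is an absolute constant $C_\star$ with the following property. Assume~\eqref{eq:standing}, and let the integer $s$ satisfy $s\ge C_\star\log\log N$ and $s\gg\log M$. Then there is a deterministic sequence $\varepsilon_N\to0$ such that, with high probability,
\[
\cD^\star(t+s)-\varepsilon_N\ \le\ \cD(t)\ \le\ \cD^\star(t-s)+\varepsilon_N\qquad\text{for all }t\ge0.
\]
\end{theorem}

Informally, the trajectories with probability less than $1/N$ spread their mass evenly over the community where they end, and the others cover a negligible set. If $M=N^{o(1)}$ one can take $s=o(\log N)$. If $M$ is bounded one can take $s=O(\log\log N)$, and this order cannot be lowered (Remark~\ref{rem:sharp}). Since $S_t\ge t\log2$, we have
\begin{equation}\label{eq:dQ}
\cD^\star(t)=d_Q(t):=\max_a\|Q^t(a,\cdot)-\pi\|_\tv\qquad\text{for }t>\log_2N .
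\end{equation}
So at later times the \nbrw\ inherits the profile of $Q$, even if some communities are joined by a single edge.

To describe the cutoff regime, let $\mu$ and $\sigma^2$ be the mean and variance of $\log\deg$ under $\bu$, and let $\mu_a$ be its mean under $\bu_a$. Let $1-\gamma$ be the norm of $Q$ on the $\pi$-centered functions, so that $\gamma$ is the absolute spectral gap ($\gamma=1$ if $m=1$). When $\gamma>0$, set
\begin{gather*}
\nu^2=\sigma^2+2\sum_{i\ge1}\sum_{a,b}\pi_aQ^i(a,b)(\mu_a-\mu)(\mu_b-\mu),\qquad
\varrho=\frac1N\sum_{x\in\cH}\big|\log\deg(x)-\mu_{\com(x)}\big|^3,\\
t_\star=\frac{\log N}{\mu},\qquad w_\star=\sqrt{\frac{\nu^2\log N}{\mu^3}} .
\end{gather*}
We write $\overline\Phi$ for the standard Gaussian tail function.

\begin{theorem}\label{thm:gauss}
Assume~\eqref{eq:standing} and
\begin{equation}\label{eq:gauss-hyp}
\gamma t_\star\gg M,\qquad \log(M\log N)\ll w_\star\ll t_\star,\qquad \varrho\ll\nu^3\sqrt{t_\star}.
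\end{equation}
Then, for every $\varepsilon\in(0,1)$,
\begin{equation}\label{eq:gauss}
\frac{\tmix(\varepsilon)-t_\star}{w_\star}\ \overset{\P}{\longrightarrow}\ \overline\Phi^{-1}(\varepsilon).
\end{equation}
\end{theorem}

The remaining statements use the moment condition
\begin{equation}\label{eq:moment}
\frac1N\sum_{x\in\cH}\big(\log\deg(x)\big)^3=O(1).
\end{equation}
It holds as soon as $\sum_v\bd(v)^{1+\delta}=O(N)$ for some $\delta>0$, and so it allows power laws with finite mean.

\begin{theorem}\label{thm:threshold}
Assume~\eqref{eq:standing} with $M$ bounded, and~\eqref{eq:moment}.
\begin{enumerate}[(i)]
\item If $\gamma\log N\to\infty$, then $\tmix(\varepsilon)/t_\star\to1$ in probability for every $\varepsilon\in(0,1)$.
\item If $\gamma>0$ and $\gamma\log N=O(1)$, then with high probability $\tmix(\varepsilon)\asymp1/\gamma$ for each $\varepsilon<1/4$, and there is no cutoff.
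\item Suppose that $m$ is fixed, that $\pi_a$ and $\mu_a$ converge (we keep the same notation for the limits), and that $(Q-I)\log N$ converges to the generator of a continuous-time chain $(\zeta_u)$. Then for every $\theta>0$ outside $\{1/\mu_1,\dots,1/\mu_m\}$,
\[
\cD(\lfloor\theta\log N\rfloor)\ \overset{\P}{\longrightarrow}\ \max_a\sum_{b=1}^m\bigg(\pi_b-\bP_a\Big(\zeta_\theta=b,\ \int_0^\theta\mu_{\zeta_u}\,du>1\Big)\bigg)_+ .
\]
\end{enumerate}
\end{theorem}

The two-community model of~\cite{BH}, and the model with $K$ equal communities proposed in the open questions of that paper, both have the form
\begin{equation}\label{eq:meanfield}
Q(a,b)=(1-\alpha)\ind_{a=b}+\alpha\pi_b,\qquad 0<\alpha\le1 .
\end{equation}

\begin{corollary}\label{cor}
Assume~\eqref{eq:standing}, \eqref{eq:moment} and~\eqref{eq:meanfield}.
\begin{enumerate}[(i)]
\item If $\alpha\log N\gg M$ and $\liminf\sigma^2>0$, then~\eqref{eq:gauss} holds with
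\[
\nu^2=\sigma^2+\frac{2(1-\alpha)}{\alpha}\sum_a\pi_a(\mu_a-\mu)^2 .
\]
\item If $M$ is bounded, $\alpha\log N\to0$ and $1-\min_a\pi_a\to\beta$, then
\[
\alpha\,\tmix(\varepsilon)\overset{\P}{\longrightarrow}\log\frac\beta\varepsilon\quad\text{for }\varepsilon\in(0,\beta),\qquad
\frac{\min_a\mu_a}{\log N}\,\tmix(\varepsilon)\overset{\P}{\longrightarrow}1\quad\text{for }\varepsilon\in(\beta,1).
\]
\end{enumerate}
\end{corollary}

\subsection{Related work.}

The closest result is that of Ben-Hamou~\cite{BH}, who found the threshold $\alpha\asymp1/\log N$ for two communities of comparable size and bounded degrees. Above the threshold she proved~\eqref{eq:gauss}, provided that $|\mu_1-\mu_2|$ is either bounded away from $0$ or $o(\sqrt\alpha)$. She conjectured that this proviso is unnecessary, and she conjectured the value of $\nu^2$ for a fixed number $K$ of equal communities. Corollary~\ref{cor}(i) proves both conjectures, for unbounded degrees and for all $K\ll\alpha\log N$. At and below the threshold, \cite{BH} gives the order of the mixing time and the absence of cutoff. Theorem~\ref{thm:threshold}(iii) and Corollary~\ref{cor}(ii) give the limit profile.

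For one community, cutoff was proved by Lubetzky and Sly~\cite{LS} for regular degrees, and by Berestycki, Lubetzky, Peres and Sly~\cite{BLPS} and Ben-Hamou and Salez~\cite{BS} for irregular ones. The latter obtained~\eqref{eq:gauss} when the maximum degree is $N^{o(1)}$. For $m=1$, the hypotheses of Theorem~\ref{thm:gauss} are theirs, except that this bound on the maximum degree is replaced by its consequence $w_\star\ll t_\star$.

Hermon, \v Sarkovi\'c and Sousi~\cite{HSS} established the cutoff dichotomy for the simple random walk, with bounded degrees and a bounded number of communities. They bound the window but do not identify a profile. Bianchi, Passuello and Quattropani~\cite{BPQ} found the limit profiles on a directed block model with logarithmic degrees and a bounded number of identically distributed communities. Their critical profile is a jump followed by an exponential, which is also what Theorem~\ref{thm:threshold}(iii) gives under~\eqref{eq:meanfield} when the $\mu_a$ are equal. When they are not, occupation times enter the profile.

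Our proof borrows several ideas. The coupling of Section~\ref{sec:coupling}, and the use of many independent walks to pass from annealed to quenched estimates, come from~\cite{BS,BH} (see also~\cite{BCS}). Proving a rough $\ell^2$ bound first and finishing by expansion is the strategy of~\cite{BLPS}. We also use first-moment counting in the manner of Bollob\'as~\cite{Bol}, truncation as in the spectral profile method~\cite{GMT}, and entropy production, which Ozawa~\cite{Oz} used to prove cutoff. The main new ingredients are an isoperimetric inequality relative to the communities that is uniform in $E$ and in the degrees (Section~\ref{sec:expansion}), and a comparison of $P^t$ with $Q^t$ whose error does not grow with $t$ (Section~\ref{sec:long}).

\subsection{Open questions.}
\begin{itemize}
\item Does an analogue of Theorem~\ref{thm:profile} hold for the simple random walk?
\item We do not treat the variant in which each vertex has a prescribed number of outgoing half-edges.
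\item We have not optimized the exponent in~\eqref{eq:standing}. When community sizes are different powers of $N$, what is the profile on the scale $\log N$?
\end{itemize}

\section{A coupling and its consequences}\label{sec:coupling}

From now on \eqref{eq:standing} is in force, $N$ is large, and $C,c$ are positive absolute constants that may change from line to line. We set
\[
\Lambda=M\log N,\qquad T=\lceil3\Lambda^8\rceil .
\]
Norms and scalar products on $\R^\cH$ refer to the counting measure. We write $\P^G_\psi$ for the law of the walk on a given graph $G$ with initial law $\psi$, and $S_t(X)=\sum_{i=1}^t\log\deg(X_i)$. Given $G$ and $X_0$, the trajectory up to time $t$ has probability $e^{-S_t(X)}$.

We will reveal $\eta$ one pair at a time, as the walks need it. A half-edge is \emph{unpaired} if its partner has not been revealed yet.

\begin{lemma}\label{lem:coupling}
Condition on a partial pairing. Let $A\subset\cH$ contain all paired half-edges, let $x\in\cH_a$ be unpaired, and suppose that $|A|+2t+2\le n\le\sqrt N$.
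\begin{enumerate}[(i)]
\item Each given half-edge has probability at most $2M/N$ of being $\eta(x)$, and probability at most $2M/N$ of being a uniformly chosen neighbor of $\eta(x)$.
\item The walk from $x$ can be coupled with $(\xi,S)$ under $\bP_a$ so that, with probability at least $1-CtnM/N$, we have $(\com(X_i),S_i(X))=(\xi_i,S_i)$ for all $i\le t$, and none of $\eta(X_0),X_1,\dots,\eta(X_{t-1}),X_t$ lies in $A$.
\end{enumerate}
\end{lemma}

\begin{proof}
The rest of the pairing is uniform subject to residual counts $E'\le E$, whose row sums satisfy $N_b'\ge N_b-n$. Thus $\eta(x)$ falls in $\cH_b$ with probability $E'(a,b)/N'_a$, and it is then uniform among the unpaired elements of $\cH_b\setminus\{x\}$. This proves (i), because $N_b'-1\ge N/(2M)$ and the step to a uniform neighbor is doubly stochastic. It also shows that the law of $\eta(x)$ is within total variation distance $CnM/N$ of $\sum_bQ(a,b)\bu_b$. A uniform neighbor of a uniform element of $\cH_b$ has law $\bu_b$, so the first steps of the two processes can be coupled with error $CnM/N$. By (i), with probability $1-CnM/N$ neither $\eta(x)$ nor $X_1$ is in $A\cup\{x\}$, and then $X_1$ is unpaired. Add $x$ and $\eta(x)$ to $A$ and repeat.
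\end{proof}

When the initial law is spread out, the coupling gives quenched estimates with very high probability.

\begin{proposition}\label{prop:spread}
Condition on a partial pairing with at most $\Lambda^{17}$ paired half-edges. Let $\psi$ be a probability on the unpaired elements of $\cH_a$ with $\|\psi\|_\infty\le\Lambda^{-13}$, and let $L\in\R$. With probability at least $1-N^{-2}$, the following hold for all $0\le t\le t'\le T$.
\begin{enumerate}[(i)]
\item The law of $(\com(X_{t'}),\ind_{S_t(X)>L})$ under $\P_\psi^G$ is within total variation distance $2/\log N$ of the law of $(\xi_{t'},\ind_{S_t>L})$ under $\bP_a$.
\item There is a set $A\subset\cH$ with $\psi(A)\le1/\log N$ such that the function
\[
u_A(y)=\P^G_\psi\big(X_0\notin A,\ X_t=y,\ S_t(X)>\log N\big)
\]
satisfies $\|u_A\|_2^2\le\Lambda^{28}/N$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $k=\lceil\Lambda^3\rceil$ and $\epsilon=1/\log N$. Below we generate at most $2k$ walks of length at most $T$, so Lemma~\ref{lem:coupling} always applies with $n=2\Lambda^{17}$.

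(i) Fix $t,t'$ and a subset of $\{1,\dots,m\}\times\{0,1\}$. Let $Z$ and $q$ be its probabilities under the first and second law. Generate $k$ independent walks from $\psi$, one after another. Given the earlier ones, a walk starts at a paired half-edge with probability at most $2kT\Lambda^{-13}=O(\Lambda^{-2})$. Otherwise it can be coupled with error $C\Lambda^{26}/N$. So it realizes the chosen event with conditional probability at most $q+\epsilon$, and $\E Z^k\le(q+\epsilon)^k$. By Markov's inequality,
\[
\P(Z>q+2\epsilon)\le(1-\epsilon/2)^k\le\exp\big(-M^3(\log N)^2/2\big).
\]
A union bound over the at most $4^m(T+1)^2$ choices has total $o(N^{-2})$.

(ii) Fix $t$. Generate $k$ independent pairs $(X,Y)$ of independent walks of length $t$ from $\psi$, one pair after another. Call a pair \emph{successful} if $X_t=Y_t$, if $S_t(X)$ and $S_t(Y)$ both exceed $\log N$, and if neither $X_0$ nor $Y_0$ lies on an edge traversed by an earlier pair. We claim that, given the earlier pairs, success has probability at most $\Lambda^{27}/N$.

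We may assume that $X_0$ and $Y_0$ are unpaired. Run the two walks simultaneously. At step $i$, reveal $\eta(X_i)$ and choose $X_{i+1}$, then reveal $\eta(Y_i)$ if necessary and choose $Y_{i+1}$. Say that the step \emph{fails} in any of the following cases:
\begin{itemize}
\item $\eta(X_i)=Y_i$;
\item $X_{i+1}$ or $Y_{i+1}$ is paired at the end of the step;
\item $X_i\ne Y_i$ but $X_{i+1}=Y_{i+1}$.
\end{itemize}
Before the first failure, $X_i$ and $Y_i$ are unpaired. In each case of failure, a newly revealed partner, or a uniform neighbor of it, falls in a set of size at most $n$ that was determined before this partner was revealed. By Lemma~\ref{lem:coupling}(i), some step fails with probability at most $CTnM/N\le C\Lambda^{26}/N$. If no step fails, then $X_t=Y_t$ forces the two trajectories to be identical. On any graph, the probability that they are identical and that $S_t(X)>\log N$ is at most $1/N$. This proves the claim, so all $k$ pairs succeed with probability at most $(\Lambda^{27}/N)^k$.

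Now suppose that $G$ satisfies $\|u_A\|_2^2>\Lambda^{28}/N$ for every $A$ with $|A|\le4kT$. Given $G$ and the earlier pairs, a pair succeeds with probability $\|u_A\|_2^2$, where $A$ consists of the half-edges of the edges already traversed. So, given $G$, all pairs succeed with probability at least $(\Lambda^{28}/N)^k$. Such graphs therefore have probability at most $\Lambda^{-k}$. Finally $|A|\le4kT$ implies $\psi(A)\le\epsilon$, and a union bound over $t$ has total $o(N^{-2})$.
\end{proof}

\section{Expansion inside the communities}\label{sec:expansion}

For $u\in\R^\cH$, let $Ju=u\circ\eta$, and let $Uu(x)$ be the average of $u$ over the neighbors of $x$. Both operators are symmetric and $P=JU$. Measures, seen as functions, evolve under
\[
R=P^{\top}=UJ .
\]
Let $\cV$ be the space of functions constant on the half-edges of each vertex, and $\cC\subset\cV$ the space of functions constant on each community. The orthogonal projections of $u$ on these spaces are denoted by $\bar u$ and $\Pi u$. With $\dist_p$ the $\ell^p$ distance, define
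\[
[u]_p=\dist_p(u,\cV)+\dist_p(Ju,\cV),\qquad p\in\{1,2\}.
\]
Note that $[Ju]_p=[u]_p$.

\begin{proposition}\label{prop:iso}
There is an absolute constant $C$ such that the following event $\cG$ has probability $1-o(1)$:
\[
\dist_1(u,\cC)\le C\,[u]_1\qquad\text{for all }u\in\R^\cH.
\]
\end{proposition}

\subsection{Proof of Proposition~\ref{prop:iso}.}

A \emph{labeling} is a map $\chi:\cH\to\{0,1\}^2$ that is constant on each vertex. For a label $\ell$, let $\ell^\dagger$ be $\ell$ with its two coordinates exchanged. A half-edge $x$ is \emph{defective} if $\chi(\eta(x))\ne\chi(x)^\dagger$; then $\eta(x)$ is defective too. In each community choose a most frequent label $\ell_a$, counting half-edges. The \emph{minority set} is $W=\{x:\chi(x)\ne\ell_{\com(x)}\}$. Let $k=|W|$, and let $d$ be the number of defective half-edges.

\begin{lemma}\label{lem:labels}
There is an absolute constant $c_1>0$ such that, with high probability, every labeling satisfies $d\ge c_1k$.
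\end{lemma}

This lemma implies the proposition. Take $f,g\in\cV$, and apply it to $\chi=(\ind_{f>y},\ind_{g>y})$ for each $y\in\R$. The integral of $d$ over $y$ is at most $2\|Jf-g\|_1$. Also
\[
k\ge\sum_a\min\big(|\cH_a\cap\{f>y\}|,\ |\cH_a\cap\{f\le y\}|\big),
\]
and the right side integrates to $\dist_1(f,\cC)$. Hence $\dist_1(f,\cC)\le(2/c_1)\|Jf-g\|_1$. Given $u$, choose $f$ and $g$ closest in $\ell^1$ to $u$ and $Ju$. Then $\|Jf-g\|_1\le[u]_1$, and the proposition follows.

\begin{proof}[Proof of Lemma~\ref{lem:labels}]
The \emph{type} of $x$ is $(\com(x),\com(\eta(x)))$. Call a type $(a,b)$ \emph{frustrated} if $\ell_b\ne\ell_a^\dagger$. A half-edge of frustrated type is in $W$, or has its partner in $W$, or is defective. Therefore
\begin{equation}\label{eq:frustrated}
\sum_{(a,b)\text{ frustrated}}E(a,b)\le2k+d .
\end{equation}
Set $k_0=N^{1/100}$.

\smallskip\noindent\emph{Step 1: the case $k\le k_0$.}
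Call a type \emph{rare} if $E(a,b)\le3k_0$. Fix a set $W$ of $k\le k_0$ half-edges that is a union of vertices. Say that $x\in W$ is \emph{special} if $\eta(x)\in W$ or if $x$ has a rare type. Reveal the partners of the elements of $W$ one at a time. Each revealed pair produces special elements with conditional probability at most $(k_0+3mk_0)2M/N\le N^{-0.98}$, and it produces at most two. So more than $0.9k$ elements are special with probability at most $2^kN^{-0.44k}$. There are at most $N^{k/3}$ choices for $W$, since it contains at most $k/3$ vertices. Summing over $k\ge3$, we see that with high probability no such $W$ has more than $0.9k$ special elements.

On this event, suppose that a labeling has $k\le k_0$ and $d<k/10$. By~\eqref{eq:frustrated}, all frustrated types are rare. A non-special $x\in W$ of type $(a,b)$ then satisfies $\chi(\eta(x))=\ell_b=\ell_a^\dagger\ne\chi(x)^\dagger$. It is thus defective, which gives $d\ge k/10$, a contradiction.

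\smallskip\noindent\emph{Step 2: pruning.}
Suppose that $k>k_0$ and $d<c_1k$, where $c_1\le1/10$. As long as some vertex $v$ of the minority set has at most one non-defective half-edge, give it the label $\ell_a$ of its community. This creates at most two defective half-edges. It also lowers the number of defective half-edges in $W$ by at least $\bd(v)-2\ge\bd(v)/3$. So in total at most $d$ vertices, carrying at most $3d$ half-edges, are relabeled. With $c_2=6c_1$, the final labeling satisfies
\begin{equation}\label{eq:pruned}
k\ge k_0/2,\quad d\le c_2k,\quad\text{every minority vertex has two non-defective half-edges}.
\end{equation}
It remains to show that, for small $c_2$, with high probability no labeling satisfies~\eqref{eq:pruned}.

\smallskip\noindent\emph{Step 3: first moment.}
Given such a labeling, define $\omega:\cH\to\{0,1\}^2\cup\{*\}$ by $\omega(x)=*$ if $x$ is a defective element of $W$, and $\omega(x)=\chi(x)$ otherwise. Let $r_a$ be the empirical law of $\omega$ on $\cH_a$, and let $q_a=1-r_a(\ell_a)$. Then
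\[
q_a\le\tfrac34,\qquad r_a(\ell)\le\min\big(r_a(\ell_a),\tfrac12\big)\ \text{ for }\ell\ne\ell_a,\qquad\sum_aN_aq_a=k,\qquad\sum_aN_ar_a(*)\le c_2k .
\]
By~\eqref{eq:frustrated}, at most $2k$ edges have a frustrated type. Fix data $(\ell_a,r_a)_{a\le m}$ with all these properties and with $k\ge k_0/2$; there are at most $4^m(N+1)^{5m}$ choices. Let $\Omega$ be the set of all maps $\cH\to\{0,1\}^2\cup\{*\}$ with empirical laws $(r_a)$. Our map $\omega\in\Omega$ satisfies two constraints.
\begin{itemize}
\item[(V)] At each vertex of $V_a$, either all half-edges carry $\ell_a$, or at least two carry a common label $\ell\ne\ell_a$ and the others carry $*$.
\item[(E)] At most $c_2k$ edges $\{x,y\}$ are \emph{mismatched}, meaning that neither end carries $*$ and $\omega(y)\ne\omega(x)^\dagger$. Every mismatched edge has $\omega(x)=\ell_{\com(x)}$ and $\omega(y)=\ell_{\com(y)}$.
\end{itemize}
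Let $n_V$ and $n_E$ count the elements of $\Omega$ satisfying (V) and (E) respectively. The law of $\eta$ is invariant under the permutations of $\cH$ that preserve each community, and these act transitively on $\Omega$. So the expected number of maps satisfying both constraints is $n_V\E[n_E]/|\Omega|$. By the usual bound on multinomial coefficients,
\[
|\Omega|^{-1}\le(N+1)^{5m}\prod_{x\in\cH}r_{\com(x)}(\omega(x))\qquad\text{for any }\omega\in\Omega .
\]
Put $\epsilon=1/200$ and factor $r_a=\beta_a\phi_a$, where
\[
\beta_a(\ell)=\phi_a(\ell)=\sqrt{r_a(\ell)}\ \text{ for labels }\ell,\qquad\beta_a(*)=\epsilon,\qquad\phi_a(*)=r_a(*)/\epsilon .
\]
The products $\mathsf B=\prod_x\beta_{\com(x)}(\omega(x))$ and $\mathsf F=\prod_x\phi_{\com(x)}(\omega(x))$ do not depend on $\omega\in\Omega$. We bound $n_V\mathsf B$ and $n_E\mathsf F$ by dropping the constraint $\omega\in\Omega$, after which the sums factorize.

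For a vertex of degree $n\ge3$ in $V_a$, the total $\beta$-weight of the patterns allowed by (V) is
\[
\sum_\ell r_a(\ell)^{n/2}+\sum_{\ell\ne\ell_a}\sum_{j=1}^{n-2}\binom nj\epsilon^jr_a(\ell)^{(n-j)/2}.
\]
The first sum is at most $r_a(\ell_a)^{n/2-1}\le e^{-q_an/6}$. In the second, use $r_a(\ell)^{(n-j)/2}\le2r_a(\ell)2^{-(n-j)/2}$ and $\epsilon^j\le25\epsilon\cdot25^{-j}$. Since $2^{-1/2}+1/25\le3/4$, the second sum is at most $50\epsilon q_a(3/4)^n\le50\epsilon q_ae^{-q_an/6}$. The total weight is thus at most $\exp(-q_an(1/6-17\epsilon))$, and multiplying over the vertices gives
\[
n_V\mathsf B\le\exp\big(-k(1/6-17\epsilon)\big).
\]

Now fix $\eta$, and give each mismatched edge an extra factor $\epsilon$. For an edge of type $(a,b)$, the total $\phi$-weight of the patterns allowed by (E) is at most
\[
\sum_\ell\sqrt{r_a(\ell)r_b(\ell^\dagger)}+\epsilon\ind_{(a,b)\text{ frustrated}}+\frac{r_a(*)+r_b(*)}{\epsilon}\Big(2+\frac1\epsilon\Big).
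\]
The first sum is at most $1$ by Cauchy--Schwarz. Multiplying over the edges gives
\[
\epsilon^{c_2k}\,n_E\mathsf F\le\exp\big(2\epsilon k+3c_2k/\epsilon^2\big).
\]
As $1/6-19\epsilon>0.07$, for a small absolute constant $c_2$ we get $n_V\E[n_E]/|\Omega|\le(N+1)^{5m}e^{-k/20}$. Since $k\ge k_0/2\gg m\log N$, the sum over all data tends to $0$.
\end{proof}

\subsection{Consequences for the walk.}

The rest of this section is deterministic. We have $Uu=\bar u-(u-\bar u)/\deg$ and $\deg\ge2$. Hence
\begin{equation}\label{eq:U}
\dist_p(Uu,\cV)\le\dist_p(u,\cV),\qquad\|u\|_2^2-\|Uu\|_2^2\ge\tfrac34\dist_2(u,\cV)^2 .
\end{equation}
Applying this to $Ju$ and $JRu$ gives
\begin{equation}\label{eq:dissipation}
[Ru]_2^2\le C\big(\|u\|_2^2-\|R^2u\|_2^2\big).
\end{equation}
Since $P^i=JR^iJ$, telescoping then gives
\begin{equation}\label{eq:square}
\sum_{i\ge0}[P^iu]_2^2\le C\|u\|_2^2 .
\end{equation}

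\begin{lemma}\label{lem:poincare}
On $\cG$, every $u\in\R^\cH$ satisfies $\|u-\Pi u\|_2\le Cm[u]_2$. If $u$ vanishes on more than half of each community, then $\|u\|_2\le C[u]_2$.
\end{lemma}

\begin{proof}
Let $y_a$ be a median of $u$ on $\cH_a$, let $n$ be the number of distinct values among the $y_a$, and let $X^2=\sum_x(u(x)-y_{\com(x)})^2$. It suffices to show that $X\le Cn[u]_2$. Let $\varphi(y)=\min_a|y-y_a|$, and let $F$ be a primitive of $\varphi$. The medians cut the interval between $u(x)$ and $y_{\com(x)}$ into at most $n$ pieces, and $\varphi$ has integral at least $l^2/4$ over a piece of length $l$. Since $F(y_a)$ is a median of $F(u)$ on $\cH_a$,
\[
\dist_1(F(u),\cC)=\sum_x|F(u(x))-F(y_{\com(x)})|\ge\frac{X^2}{4n}.
\]
On the other hand, $|F(y)-F(y')|\le|y-y'|(\varphi(y)+|y-y'|)$ and $\|\varphi(u)\|_2=\|\varphi(Ju)\|_2\le X$. Comparing $F(u)$ with $F(\bar u)$ and $F(Ju)$ with $F(\overline{Ju})$, we get $[F(u)]_1\le X[u]_2+[u]_2^2$. On $\cG$ this yields $X^2\le Cn(X[u]_2+[u]_2^2)$, and the claim follows.
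\end{proof}

\begin{lemma}\label{lem:smooth}
There is an absolute constant $C_0$ such that, with $s_0=\lceil C_0\log\Lambda\rceil$, the following hold on $\cG$.
\begin{enumerate}[(i)]
\item $\max_{x,y}P^{s_0}(x,y)\le2\Lambda^{-18}$.
\item Let $u\ge0$ satisfy $\|u\|_1\le1$ and $\|u\|_2^2\le\Lambda^{28}/N$, and let $n\ge1$. Then for some $i\le s_0+2n$,
\[
\|R^iu-\Pi R^iu\|_1\le C\sqrt{\frac{\log M}{n}} .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $u\ge0$ with $\|u\|_1\le1$. Put $\theta=4M/N$ and $v_t=(R^tu-\theta)_+$. The support of $v_t$ has size at most $N/(4M)$, so $\|v_t\|_2\le C[v_t]_2$ by Lemma~\ref{lem:poincare}. Jensen's inequality gives $0\le v_t\le Rv_{t-1}$, whence $\|Rv_{t-1}-v_t\|_2^2\le\|v_{t-1}\|_2^2-\|v_t\|_2^2$. Together with~\eqref{eq:U}, this gives
\begin{align*}
\dist_2(v_t,\cV)^2&\le2\|Rv_{t-1}-v_t\|_2^2+2\dist_2(Jv_{t-1},\cV)^2\le C\big(\|v_{t-1}\|_2^2-\|v_t\|_2^2\big),\\
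\dist_2(Jv_t,\cV)^2&\le C\big(\|v_t\|_2^2-\|v_{t+1}\|_2^2\big).
\end{align*}
Therefore $\|v_{t+1}\|_2^2\le\|v_t\|_2^2\le C(\|v_{t-1}\|_2^2-\|v_{t+1}\|_2^2)$, and $\|v_t\|_2\le Ce^{-ct}\|u\|_2$. Choose $C_0$ so that $\|v_{s_0}\|_2\le\Lambda^{-18}\|u\|_2$. Taking for $u$ a point mass proves (i).

For $u$ as in (ii), we get $\|R^{s_0}u\|_2^2\le2\theta+2\|v_{s_0}\|_2^2\le10M/N$. For $f\ge0$ with mass $q\le1$, let $H(f)=\sum_xf(x)\log(Nf(x))$. By Jensen's inequality, $q\log q\le H(f)\le q\log(N\|f\|_2^2/q)$. So $H(R^iu)$ stays in $[-1,1+\log(10M)]$ for $i\ge s_0$.

We have $H(Jf)=H(f)$. The difference $H(f)-H(Uf)$ is the relative entropy of the measure $U(x,y)f(x)$ on $\cH^2$ with respect to the measure $U(x,y)Uf(y)$. Both have mass $q\le1$, and their first marginals are $f$ and $U^2f$. Since $f-U^2f=(1-\deg^{-2})(f-\bar f)$, Pinsker's inequality gives
\begin{equation}\label{eq:pinsker}
H(f)-H(Uf)\ge\tfrac12\|f-U^2f\|_1^2\ge\tfrac14\|f-\bar f\|_1^2 .
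\end{equation}
In particular $H(R^iu)$ is non-increasing. So there is $i\in(s_0,s_0+2n)$ with $H(R^{i-1}u)-H(R^{i+1}u)\le C(\log M)/n$. Applying \eqref{eq:pinsker} to $JR^{i-1}u$ and $JR^iu$, and using~\eqref{eq:U}, we find $[R^iu]_1^2\le C(\log M)/n$. To conclude, use $\cG$ and $\|f-\Pi f\|_1\le2\dist_1(f,\cC)$.
\end{proof}

\section{Long times}\label{sec:long}

Sparsely connected communities may need a time of order $N$ or more to equilibrate, which is out of reach of the coupling. The next result covers such times.

\begin{proposition}\label{prop:long}
With high probability, for all $a$ and all $t\ge\Lambda^8$,
\[
\Big\|\bu_aP^t-\sum_bQ^t(a,b)\bu_b\Big\|_1\le\frac C\Lambda .
\]
\end{proposition}

In this section $k=2\lceil\Lambda^2\rceil$. For a type $\tau=(a,b)$, let $\cH_\tau=\{x\in\cH_a:\eta(x)\in\cH_b\}$, a set of size $E(\tau)$. For a second type $\tau'=(a',b')$ and $j\ge1$, define
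\[
Z_j(\tau,\tau')=\sum_{x\in\cH_\tau}P^j(x,\cH_{\tau'}),\qquad Z_j^\star(\tau,\tau')=E(a,b)\,Q^{j-1}(b,a')\,Q(a',b').
\]

\begin{lemma}\label{lem:types}
With high probability, for all $1\le j\le k$ and all types $\tau,\tau'$,
\[
|Z_j(\tau,\tau')-Z_j^\star(\tau,\tau')|\le N^{-1/3}\sqrt{E(\tau)E(\tau')} .
\]
\end{lemma}

\begin{proof}
Both $Z_j$ and $Z^\star_j$ are unchanged when $((a,b),(a',b'))$ is replaced by $((b',a'),(b,a))$. This follows from $P^j(x,y)=P^j(\eta(y),\eta(x))$ and from the reversibility of $Q$. So we may assume that $1\le E(\tau)\le E(\tau')$. Put $q=Q^{j-1}(b,a')Q(a',b')\le E(\tau')M/N$.

Given $G$, let $X,X'$ be independent walks started at independent uniform elements $x,x'$ of $\cH_\tau$. Let $I,I'$ be the indicators of $X_j\in\cH_{\tau'}$ and $X'_j\in\cH_{\tau'}$. Then
\[
\E\big[(Z_j-Z_j^\star)^2\big]=E(\tau)^2\,\E[(I-q)(I'-q)] .
\]
Reveal $x,\eta(x),x',\eta(x')$ first. Given which of these four coincide, the distinct ones are placed uniformly in their communities, by symmetry. Suppose that $x\ne x'$, so that $\eta(x)\ne\eta(x')$. Then, with probability $1-O(M/N)$, the half-edges $X_1$ and $X_1'$ are distinct and unpaired. The indicator $I$ is determined by $\com(X_j)$ and $\com(X_{j+1})$. Apply Lemma~\ref{lem:coupling}(ii) to the walk from $X_1\in\cH_b$, with $X_1'$ included in $A$, and then to the walk from $X_1'$. It shows that, given $x\neq x'$, the pair $(I,I')$ is within total variation distance $Cj^2M/N$ of two independent Bernoulli variables with mean $q$. The same argument for one walk gives $\E I\le q+Cj^2M/N$.

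The event $x=x'$ has probability $1/E(\tau)$ and is independent of $(G,X)$, and likewise of $(G,X')$. By Cauchy--Schwarz it contributes at most $\E[(I-q)^2]/E(\tau)\le(2q+Cj^2M/N)/E(\tau)$. Altogether,
\[
\E\big[(Z_j-Z_j^\star)^2\big]\le\frac{Cj^2M}{N}E(\tau)E(\tau').
\]
By Chebyshev's inequality, the lemma fails with probability at most $Cm^4k^3MN^{-1/3}=o(1)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:long}]
We work on $\cG$ and on the event of Lemma~\ref{lem:types}. Write $\|\cdot\|=\|\cdot\|_2$ and $\delta=m^2N^{-1/3}$. Identify $\cC$ with the functions on $\{1,\dots,m\}$. Then $\Pi Jg=Qg$ for $g\in\cC$. Thus $Q$ is self-adjoint on $\cC$ and $\|Jg-Qg\|^2=\|g\|^2-\|Qg\|^2$.

Let $f\in\cC$ satisfy $Qf=\lambda f$ and $\|f\|=1$. Put $h=Jf-\lambda f$ and $h_j=R^jUh$. Then $\Pi h=0$, $\|h\|^2=1-\lambda^2$ and $Rf=\lambda f+h_0$, so that
\begin{equation}\label{eq:duhamel}
R^tf-\lambda^tf=\sum_{j=0}^{t-1}\lambda^{t-1-j}h_j .
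\end{equation}
We bound the right side uniformly in $t$. We may assume that $|\lambda|<1$, since otherwise it vanishes.

\smallskip\noindent\emph{Step 1: $h_j$ is almost orthogonal to $\cC$.}
The value $h(x)$ depends only on the type of $x$, and $\sum_{b'}Q(a',b')h(a',b')=0$ for each $a'$. Let $\phi$ be any function of the type. Then $\sum_{\tau,\tau'}\phi(\tau)h(\tau')Z^\star_j(\tau,\tau')=0$, so Lemma~\ref{lem:types} and Cauchy--Schwarz give
\[
|\langle\phi,P^jh\rangle|\le\delta\|\phi\|\|h\|\qquad(1\le j\le k).
\]
For $g\in\cC$ we have $\langle g,h_0\rangle=0$. Since $h_j=JP^{j+1}h$, we also have
\[
\langle g,h_{j+1}\rangle=\langle Jg,h_j\rangle=\langle Qg,h_j\rangle+\langle J(Jg-Qg),P^{j+1}h\rangle .
\]
The function $J(Jg-Qg)$ depends only on the type. By the spectral theorem, its norm does not increase when $g$ is replaced by $Qg$. By induction,
\begin{equation}\label{eq:orth}
|\langle g,h_j\rangle|\le k\delta\,\|(I-\Pi)Jg\|\,\|h\|\qquad(g\in\cC,\ j\le k).
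\end{equation}
In particular $\|\Pi h_j\|\le k\delta\|h\|$ for $j\le k$.

\smallskip\noindent\emph{Step 2: $h_k$ is small.}
By Lemma~\ref{lem:poincare} and~\eqref{eq:dissipation}, for $j\le k-2$,
\[
\|h_{j+2}\|^2\le\|h_{j+1}\|^2\le(k\delta)^2\|h\|^2+Cm^2\big(\|h_j\|^2-\|h_{j+2}\|^2\big).
\]
So every two steps, the excess of $\|h_j\|^2$ over $(k\delta)^2\|h\|^2$ is multiplied by at most $Cm^2/(1+Cm^2)$. As $k\ge2m^2(\log N)^2$, we obtain $\|h_k\|\le2k\delta\|h\|$.

\smallskip\noindent\emph{Step 3: summation.}
Let $g\in\R^\cH$ be arbitrary. Lemma~\ref{lem:poincare}, applied to $g$ and $Jg$, gives
\[
\|(I-\Pi)J\Pi g\|\le\|(I-\Pi)Jg\|+\|(I-\Pi)g\|\le Cm[g]_2 .
\]
Use~\eqref{eq:orth} for $\Pi g$ and Step 2 for $g-\Pi g$. This yields $|\langle g,h_k\rangle|\le Cmk\delta[g]_2\|h\|$. Since $\langle g,h_{k+i}\rangle=\langle P^ig,h_k\rangle$, Cauchy--Schwarz and~\eqref{eq:square} give
\[
\sum_{j=k}^{t-1}|\lambda|^{t-1-j}|\langle g,h_j\rangle|\le\frac{Cmk\delta\|h\|\|g\|}{\sqrt{1-\lambda^2}}=Cmk\delta\|g\| .
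\]
The terms $j<k$ of~\eqref{eq:duhamel} have total norm at most $k|\lambda|^{t-k}\sqrt{1-\lambda^2}\le k/\sqrt{t-k}$. Hence
\[
\|R^tf-Q^tf\|\le\frac{k}{\sqrt{t-k}}+Cmk\delta\le\frac{C}{\Lambda^2}\qquad(t\ge\Lambda^8).
\]
Expand $\bu_a$, whose norm is $N_a^{-1/2}$, in an orthonormal eigenbasis of $Q$. Using $\|\cdot\|_1\le\sqrt N\|\cdot\|$, we get $\|R^t\bu_a-Q^t\bu_a\|_1\le C\sqrt{mM}/\Lambda^2\le C/\Lambda$. Finally, by reversibility, the function $Q^t\bu_a$ equals $\sum_bQ^t(a,b)\bu_b$.
\end{proof}

\section{Proof of Theorem~\ref{thm:profile}}

For $t\le t'$, let
\[
F_a(t,t',L)=\sum_b\big(\pi_b-\bP_a(\xi_{t'}=b,\ S_t>L)\big)_+ .
\]
This is non-decreasing in $L$, and it is non-increasing in $t'$ because $\pi Q=\pi$. Since $S_{t+r}\ge S_t+r\log2$, it follows that
\begin{equation}\label{eq:mono}
\cD^\star(t+r)\le\max_aF_a(t,t,\log N-r\log2)\le\cD^\star(t)\qquad(r\ge0).
\end{equation}
As $\cD^\star$ is non-increasing, we may assume that $s\le(\log N)^2$. The hypotheses give $s\ge(C_\star/2)\log\Lambda$. We fix $C_\star$ so large that $s\ge4s_0$ and $s\ge\lceil15\log_2\Lambda\rceil$.

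\subsection{Lower bound.}

Let $L=\log N-\lceil15\log_2\Lambda\rceil\log2$. For each $a$, let $\psi_a$ be uniform on a fixed set of $\lceil\Lambda^{13}\rceil$ elements of $\cH_a$. With high probability, Proposition~\ref{prop:spread}(i) holds for all these measures.

Fix $a$ and $t\le T$. From each starting point there are at most $e^L$ trajectories with $S_t(X)\le L$, since each has probability at least $e^{-L}$. So the set $B$ of endpoints of such trajectories, started in the support of $\psi_a$, has size at most $2N/\Lambda^2$. For a set $I$ of communities, we test the distance on $A=\bigcup_{b\in I}\cH_b\setminus B$:
\begin{align*}
\cD(t)\ge\bu(A)-\psi_aP^t(A)&\ge\pi(I)-\frac2{\Lambda^2}-\P^G_{\psi_a}\big(\com(X_t)\in I,\ S_t(X)>L\big)\\
&\ge\pi(I)-\bP_a(\xi_t\in I,\ S_t>L)-\frac3{\log N}.
\end{align*}
Maximizing over $I$ and $a$ and using~\eqref{eq:mono}, we get $\cD(t)\ge\cD^\star(t+s)-3/\log N$.

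For $t>T$, Proposition~\ref{prop:long} and~\eqref{eq:dQ} give
\[
\cD(t)\ge\max_a\|\bu_aP^t-\bu\|_\tv\ge d_Q(t)-C/\Lambda\ge\cD^\star(t+s)-C/\Lambda .
\]

\subsection{Upper bound.}

We work on $\cG$ and on the event of Proposition~\ref{prop:long}. Call a probability $\psi$ on some $\cH_a$ \emph{good} if it satisfies the conclusions of Proposition~\ref{prop:spread} with $L=\log N$. Put
\[
\epsilon=\frac1{\log N}+\sqrt{\frac{\log M}{s}}=o(1).
\]

\begin{lemma}\label{lem:good}
If $\psi$ is good, then $\|\psi P^{t'}-\bu\|_\tv\le\cD^\star(t)+C\epsilon$ for all $t\ge0$ and $t'\ge t+s/2$.
\end{lemma}

\begin{proof}
Suppose first that $t\le2\Lambda^8$, and let $u=u_A$ be given by Proposition~\ref{prop:spread}(ii). Lemma~\ref{lem:smooth}(ii) with $n=\lfloor s/8\rfloor$ provides $i\le s/2$ with $\|R^iu-\Pi R^iu\|_1\le C\epsilon$. The mass of $R^iu$ on $\cH_b$ is
\[
\P^G_\psi\big(X_0\notin A,\ \com(X_{t+i})=b,\ S_t(X)>\log N\big).
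\]
Since $t+i\le T$ and $\psi(A)\le\epsilon$, Proposition~\ref{prop:spread}(i) gives
\begin{equation}\label{eq:key}
\psi P^{t+i}\ge R^iu,\qquad\Big\|R^iu-\sum_b\bP_a(\xi_{t+i}=b,\ S_t>\log N)\,\bu_b\Big\|_1\le C\epsilon .
\end{equation}
Therefore
\[
\|\psi P^{t+i}-\bu\|_\tv\le\sum_y\Big(\frac1N-R^iu(y)\Big)_+\le F_a(t,t+i,\log N)+C\epsilon\le\cD^\star(t)+C\epsilon .
\]
The distance to $\bu$ is non-increasing in time, so the claim follows.

Now let $t>2\Lambda^8$. Use~\eqref{eq:key} at time $t_0=\lfloor\log_2N\rfloor+1$, where $S_{t_0}>\log N$ surely. It shows that $\psi P^{t_0+i}$ is within $C\epsilon$ in $\ell^1$ of $\sum_bQ^{t_0+i}(a,b)\bu_b$, for some $i\le s/2$. Since $t-t_0-i\ge\Lambda^8$, Proposition~\ref{prop:long} shows that $\psi P^t$ is within $C\epsilon$ of $\sum_bQ^t(a,b)\bu_b$. Hence $\|\psi P^t-\bu\|_\tv\le d_Q(t)+C\epsilon=\cD^\star(t)+C\epsilon$.
\end{proof}

It remains to show that, from every starting point $x$, the walk quickly reaches a mixture of good measures. We explore the graph around $x$, starting from the empty pairing. Given the current partial pairing, let $\tau$ be the first time at which the walk from $x$ is at an unpaired half-edge. The numbers
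\[
e_r(z)=\P_x^G(\tau=r,\ X_r=z),\qquad 0\le r\le s_0,
\]
depend only on the partial pairing. If some unpaired $z$ has $\sum_{r\le s_0}e_r(z)>\Lambda^{-16}$, we reveal the partner of the first such $z$ in a fixed order, and we repeat. Otherwise we stop.

Every $z$ selected in this way satisfies $\sum_{r\le s_0}P^r(x,z)>\Lambda^{-16}$. So at most $2(s_0+1)\Lambda^{16}\le\Lambda^{17}$ half-edges are paired when we stop. From now on, $\tau$ and $e_r$ refer to the final partial pairing. Let $e_{r,a}$ be the restriction of $e_r$ to $\cH_a$, and call it \emph{heavy} if its mass is at least $\Lambda^{-3}$. A heavy $e_{r,a}$, once normalized, is a probability on unpaired half-edges with atoms at most $\Lambda^{-13}$. Apply Proposition~\ref{prop:spread} conditionally on the exploration, and take a union bound over $x$, $r$ and $a$. With probability at least $1-(s_0+1)m/N$, all these normalized measures are good, for all $x$.

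The measures $e_{r,a}$ that are not heavy have total mass at most $(s_0+1)m\Lambda^{-3}\le1/\Lambda$. If $\tau>s_0$, then $X_{s_0}$ is paired, which has probability at most $\Lambda^{17}\cdot2\Lambda^{-18}$ by Lemma~\ref{lem:smooth}(i). So the heavy measures have total mass at least $1-3/\Lambda$. By the Markov property,
\[
P^{t+s}(x,\cdot)\ge\sum_{(r,a)\text{ heavy}}e_{r,a}P^{t+s-r}.
\]
Since $s-r\ge s/2$, Lemma~\ref{lem:good} and convexity give $\cD(t+s)\le\cD^\star(t)+C\epsilon$ for all $t\ge0$. For times smaller than $s$ the upper bound is trivial. This proves Theorem~\ref{thm:profile}. \qed

\begin{remark}\label{rem:sharp}
A shift of order $\log\log N$ is needed. Take $m=1$ and degrees in $\{3,4\}$, with a proportion of order $(\log N)^{-2}$ of the half-edges at vertices of degree $3$. Then $\cD^\star(\lfloor\log_3N\rfloor+1)\to0$. Let $r=\lfloor\frac12\log_2\log N\rfloor$. Exploring $r$ steps from an unpaired half-edge reveals only vertices of degree $3$ with probability at least $(c/\log^2N)^{2^r}=N^{-o(1)}$. This bound persists through $\sqrt N$ successive trials, each stopped at its first failure. So with high probability some $x$ has this property. For $t\ge r$, the measure $P^t(x,\cdot)$ is then carried by at most $2^r3^{t-r}$ points. Hence $\cD(\lfloor\log_3N+r/4\rfloor)\to1$ in probability.
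\end{remark}

\section{Proof of Theorems~\ref{thm:gauss} and~\ref{thm:threshold}}

It only remains to estimate $\cD^\star$. Reversibility gives the standard bounds (see~\cite[Chapter~12]{LP})
\begin{equation}\label{eq:spectral}
\Big|\frac{Q^t(a,b)}{\pi_b}-1\Big|\le M(1-\gamma)^t,\qquad\tfrac12(1-\gamma)^t\le d_Q(t)\le M(1-\gamma)^t,
\end{equation}
where the lower bound requires $m\ge2$. They also give $\nu^2\le2\sigma^2/\gamma$.

\begin{lemma}\label{lem:clt}
Suppose that $\gamma>0$. For all $a$ and $t$,
\begin{equation}\label{eq:var}
\bE_a\big[(S_t-\mu t)^2\big]\le C\nu^2(t+M/\gamma).
\end{equation}
If $t\gg M/\gamma$ and $\varrho\ll\nu^3\sqrt t$, then the law of $(S_t-\mu t)/(\nu\sqrt t)$ under $\bP_a$ converges to the standard Gaussian law, uniformly in $a$.
\end{lemma}

\begin{proof}
We use the classical martingale decomposition. Let $g$ be the $\pi$-centered solution of $g(a)-Qg(a)=\mu_a-\mu$. The variables
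\[
D_i=\big(\log\deg(X_i^\star)-\mu_{\xi_i}\big)+\big(g(\xi_i)-Qg(\xi_{i-1})\big)
\]
are martingale differences, and $S_t-\mu t=\sum_{i=1}^tD_i+Qg(\xi_0)-Qg(\xi_t)$. Let $v(b)=\bE_b[D_1^2]$, and let $\sigma_b^2$ be the variance of $\log\deg$ under $\bu_b$. Expanding $g$ as a series in $Q$, we find
\[
\sum_b\pi_bv(b)=\sum_b\pi_b\sigma_b^2+\|g\|_{L^2(\pi)}^2-\|Qg\|_{L^2(\pi)}^2=\nu^2 .
\]
In particular $\gamma\|g\|_{L^2(\pi)}^2\le\nu^2$, so $\|g\|_\infty^2\le M\nu^2/\gamma$. By~\eqref{eq:spectral},
\begin{equation}\label{eq:occupation}
\sum_{i<t}\bP_a(\xi_i=b)\le\pi_b(t+M/\gamma).
\end{equation}
These facts prove~\eqref{eq:var}.

Now let $t\gg M/\gamma$, so that $\|g\|_\infty\ll\nu\sqrt t$. By the martingale central limit theorem~\cite[Section~3.2]{HH}, it suffices to check that
\[
\sum_{i=1}^t\bE_a|D_i|^3\ll(\nu\sqrt t)^3\qquad\text{and}\qquad\frac1{\nu^2t}\sum_{i<t}v(\xi_i)\to1\ \text{ in probability}.
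\]
By~\eqref{eq:occupation}, the first sum is at most $Ct(\varrho+\|g\|_\infty\nu^2)$, which is small enough. For the second condition, put $\varphi_b=\ind_{\{b\}}/\pi_b-1$. The difference between the normalized sum and $1$ is a convex combination of the averages $t^{-1}\sum_{i<t}\varphi_b(\xi_i)$, with weights $\pi_bv(b)/\nu^2$. By~\eqref{eq:spectral}, for $i\le j$,
\[
\bE_a[\varphi_b(\xi_i)\varphi_b(\xi_j)]\le\big(2+M(1-\gamma)^i\big)M(1-\gamma)^{j-i}.
\]
So each average has second moment at most $2(2t+M/\gamma)M/(\gamma t^2)$, which tends to $0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gauss}]
Fix $\lambda\in\R$ and let $t=t_\star+\lambda w_\star+o(w_\star)$. Then $t\sim t_\star$ and $(\log N-\mu t)/(\nu\sqrt t)\to-\lambda$. By Lemma~\ref{lem:clt}, $\bP_a(S_t>\log N)\to1-\overline\Phi(\lambda)$.

Choose $r$ with $M/\gamma\ll r\ll t$. By~\eqref{eq:var} and the Markov property, $(S_t-S_{t-r}-\mu r)/(\nu\sqrt t)$ tends to $0$ in probability. So the events $\{S_t>\log N\}$ and $\{S_{t-r}+\mu r>\log N\}$ differ by a set of probability $o(1)$. The second event is determined at time $t-r$, and $d_Q(r)\to0$ by~\eqref{eq:spectral}. Therefore, uniformly in $a$,
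\[
\sum_b\Big|\bP_a(\xi_t=b,\ S_t>\log N)-\pi_b\big(1-\overline\Phi(\lambda)\big)\Big|\to0 ,
\]
and $\cD^\star(t)\to\overline\Phi(\lambda)$. Theorem~\ref{thm:profile}, applied with $\log\Lambda\ll s\ll w_\star$, gives $\cD(t)\to\overline\Phi(\lambda)$ in probability. Since $\cD$ is monotone, \eqref{eq:gauss} follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:threshold}]
We apply Theorem~\ref{thm:profile} with $s=\lceil C_\star\log\log N\rceil$. By~\eqref{eq:moment}, the quantities $\mu$, $\sigma^2$, $\mu_a$ and $\sigma_a^2$ are bounded, so $t_\star\asymp\log N$.

(i) From~\eqref{eq:Dstar},
\[
0\le\cD^\star(t)-\max_a\bP_a(S_t\le\log N)\le d_Q(t).
\]
Let $t\sim\theta t_\star$ with $\theta>0$ fixed. Then $d_Q(t)\to0$. Since $\nu^2\le2\sigma^2/\gamma\ll\log N$, \eqref{eq:var} gives $S_t/\log N\to\theta$ in probability. So $\cD^\star(t)$ tends to $1$ if $\theta<1$, and to $0$ if $\theta>1$.

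(ii) Here $\gamma s\to0$. By~\eqref{eq:dQ}, \eqref{eq:spectral} and $\cD^\star\ge d_Q$, for each $\varepsilon\le1/4$ we have with high probability
\[
\frac1\gamma\log\frac1{4\varepsilon}\le\tmix(\varepsilon)\le\log_2N+s+2+\frac1\gamma\log\frac{2M}{\varepsilon}.
\]
The right side is $O(1/\gamma)$. In particular $\tmix(\varepsilon)\ge2\tmix(1/4)$ with high probability for a small enough fixed $\varepsilon$, which rules out cutoff.

(iii) Let $t\sim\theta\log N$. The process $(\xi_{\lfloor u\log N\rfloor})_{u\ge0}$ converges in law to $\zeta$, and the centered variable $S_t-\sum_{i=1}^t\mu_{\xi_i}$ has variance $O(\log N)$. Hence $(\xi_t,S_t/\log N)$ converges in law to $(\zeta_\theta,\int_0^\theta\mu_{\zeta_u}du)$. Condition on the sequence of states visited by $\zeta$ up to time $\theta$. If these states all have the same value $\mu_b$, the integral equals $\theta\mu_b\ne1$. Otherwise it is a non-constant affine function of the jump times, which have a density. So the integral has no atom at $1$, and $\cD^\star(t)$ converges to the stated limit. Apply this with $t=\lfloor\theta\log N\rfloor\pm s$.
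\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Under~\eqref{eq:meanfield}, $Q$ multiplies $\pi$-centered functions by $1-\alpha$. We may assume that $m\ge2$, the case $m=1$ being covered by the same argument with $\gamma=1$ and $\nu=\sigma$. Then $\gamma=\alpha$, $\nu^2$ has the stated value, and $d_Q(t)=(1-\min_a\pi_a)(1-\alpha)^t$.

In case (i), \eqref{eq:moment} gives $\mu\asymp1$ and $\varrho=O(1)$. Moreover $M\ll\log N$ and $\sigma^2\le\nu^2\le2\sigma^2/\alpha\ll\log N$. So~\eqref{eq:gauss-hyp} holds.

In case (ii), the first limit follows from Theorem~\ref{thm:profile} and~\eqref{eq:dQ}, because $\log N\ll1/\alpha$. For the second, pass to a subsequence along which $m$, $\pi_a$ and $\mu_a$ converge, and apply Theorem~\ref{thm:threshold}(iii) with the zero generator. The limit profile equals $1$ for $\theta<1/\min_a\mu_a$, and $\beta$ for $\theta>1/\min_a\mu_a$.
\end{proof}

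\end{document}
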